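\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Pb}{\bar{\Phi}}

\title{\bf Inflated False Discovery Rates for Two-Stage Testing via Shared Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-stage procedure of Benjamini, Krieger and Yekutieli is routinely applied to positively dependent tests, but its control of the false discovery rate (FDR) under positive regression dependence has been an open question since 2006. We answer this question in the negative. The procedure fails already for one-sided normal comparisons of several arms with a shared control. It does so at level $0.01$ with eight equally allocated arms, and at all small levels for every common correlation in $(0,1)$. We also determine its worst-case FDR under positive regression dependence to within a factor $15/14$: at nominal level $q$, the worst case lies between $4/3$ and $10/7$ times $q/(1+q)$. The procedure is therefore invalid for every $q<1/3$, and it becomes valid once its internal level is set to $0.7q$. For Storey's procedure with cutoff $\lambda$, we show that the worst case is exactly $\lambda+q(1-\lambda)$.
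\end{abstract}

\section{Introduction}

Platform trials and large screens compare many interventions with one control group. The resulting one-sided tests are typically positively dependent, and the procedure of \citet{BH1995}, abbreviated BH, is a natural way to analyze them. When $m_0$ of the $m$ null hypotheses are true, BH at level $q$ has false discovery rate (FDR) at most $qm_0/m$ under positive regression dependence on the subset of true nulls, or PRDS \citep{BY2001}.

The factor $m_0/m$ wastes power when many interventions work. Adaptive procedures recover this power by estimating $m_0$ and raising the level accordingly \citep{BH2000,STS2004}. One of the most widely used is the two-stage procedure of \citet{BKY2006}, abbreviated BKY, which estimates $m_0$ by the number of hypotheses that a first run of BH fails to reject. Its authors proved that it controls the FDR for independent tests. In their simulations with positively correlated normal statistics it kept its level while competing adaptive methods did not, and later studies agreed \citep{RSW2008,BR2009}. This robustness is a main reason for its popularity. Whether the guarantee extends to PRDS, or even to equicorrelated normal statistics, was left open, and we know of no later proof or counterexample.

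The closest result is due to \citet{BR2009}. They constructed a different two-stage procedure that is valid under PRDS, at the cost of running its stages at levels $q/4$ and $q/2$. They also recommended Storey's estimator with cutoff $\lambda=q$, on the basis of simulations and of the case of identical $p$-values. Other guarantees for adaptive step-up tests require block or martingale structure \citep{HJ2015,GS2020}, and the calibration of \citet{FL2022} uses a model for the dependence. Recently, \citet{Dobriban2026} and \citet{Lei2026} showed that BH itself can fail for correlated normal tests. Their examples necessarily violate PRDS, so they do not bear on the present question.

Our focus on shared controls comes from \citet{Huang2021}, who compared a platform trial with matched separate trials. They observed that sharing a control leaves each arm's comparison with control unchanged, so that the whole effect of sharing is carried by cross-arm terms. In their problem these terms reduce the variance of a contrast. Similar terms appear in the FDR. Here the cross-arm terms can be harmful, because the control outcome that makes null $p$-values small also makes the estimate of $m_0$ small.

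The paper makes three contributions.
\begin{enumerate}[label=\textbf{\arabic*)},leftmargin=3em]
\item Section~\ref{sec:inflation} shows that BKY can exceed its level in the standard normal model for comparisons with a shared control, whatever the correlation.
\item Section~\ref{sec:worst} gives nearly matching bounds on the worst-case FDR of BKY under PRDS. At $q=0.05$, the worst case is between $0.0634$ and $0.0681$.
\item Section~\ref{sec:valid} finds the exact worst case for Storey's procedure and gives versions of both procedures that are valid under PRDS.
\end{enumerate}
Models, conditions and procedures are defined in Section~\ref{sec:prelim}. Section~\ref{sec:numerical} evaluates the bounds at common levels, and Section~\ref{sec:conclusion} states what remains open. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shared controls}

Arm $j\in\{1,\ldots,m\}$ yields a summary $\mu_j+\varepsilon_j$ and the control yields $\varepsilon_0$. The errors are independent, and $\varepsilon_1,\ldots,\varepsilon_m$ have a common continuous law. We test $\mu_j=0$ against $\mu_j>0$ using
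\[
p_j=\bar F(\mu_j+\varepsilon_j-\varepsilon_0),\qquad \bar F(x)=P(\varepsilon_1-\varepsilon_0>x).
\]
Every null $p$-value is exactly uniform. Giving each arm its own copy of the control would preserve the marginal laws and make the $p$-values independent. We use two instances of this model.

In the \emph{normal model}, $\varepsilon_0\sim N(0,\rho)$ and $\varepsilon_j\sim N(0,1-\rho)$ for some $\rho\in(0,1)$. The test statistics have unit variance and common correlation $\rho$. Equal allocation to all arms and the control gives $\rho=1/2$.

In the \emph{two-point model} with parameter $u\in(0,1)$, the $\varepsilon_j$ are uniform on $(0,1)$, and $\varepsilon_0$ equals $-1$ with probability $u$ and $0$ otherwise. We call the control \emph{low} when $\varepsilon_0=-1$. Given a low control, the null $p$-values are independent and uniform on $(0,u)$. Otherwise they are independent and uniform on $(u,1)$. Effective arms have $\mu_j=2$, so their $p$-values are zero.

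\subsection{Data structure, assumptions, and procedures}

More generally, we observe $p=(p_1,\ldots,p_m)\in[0,1]^m$. The true nulls form a set $I_0$ of size $m_0$. We assume $m_0\ge1$, since the FDR is otherwise zero. Vectors are ordered coordinatewise. Our upper bounds use only the following two conditions.
\begin{enumerate}[label=\textbf{C\arabic*)},ref=C\arabic*,leftmargin=3.5em]
\item\label{C1} \emph{Valid $p$-values:} $P(p_i\le v)\le v$ for all $i\in I_0$ and $v\in[0,1]$.
\item\label{C2} \emph{PRDS:} For each $i\in I_0$ and each increasing Borel set $D\subseteq[0,1]^m$, the map $v\mapsto P(p\in D\mid p_i=v)$ is nondecreasing.
\end{enumerate}
Both models satisfy these conditions. In the normal model, conditioning on a larger value of a null statistic shifts all other statistics upward and leaves their conditional covariance unchanged. In the two-point model, a null $p_i$ reveals the control. As $p_i$ passes $u$, the other null $p$-values move from $(0,u)$ to $(u,1)$.

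For $c>0$, the step-up test with slope $c$ rejects the hypotheses with the $r(c)$ smallest $p$-values, where
\[
r(c)=\max\{j:p_{(j)}\le jc\},\qquad \max\emptyset=0.
\]
These are exactly the hypotheses with $p_i\le c\,r(c)$. BH at level $q$ has slope $q/m$.

The two-stage procedure with internal level $a\in(0,1)$, written $\TS(a)$, first computes $R_1=r(a/m)$. If $R_1=m$, it rejects everything. Otherwise it applies the step-up test with slope $a/(m-R_1)$. The BKY procedure at nominal level $q\in(0,1)$ is
\[
\TS(a)\quad\text{with}\quad a=\frac{q}{1+q}.
\]
For any procedure, $R$ denotes the number of rejections and $V$ the number of rejected true nulls. We put $Q=V/\max(R,1)$, so that $\FDR=E[Q]$. We write $\Pb$ for the standard normal survival function and $z_v=\Pb^{-1}(v)$.

\section{Inflation from sharing controls}\label{sec:inflation}

\subsection{Motivation}

A trial with three arms already shows the effect. Take the two-point model with $u=3a<1$, one effective arm and two null arms. No null is rejected unless the control is low. Table~\ref{tab:three} lists the outcomes when it is low. The last column refers to the oracle step-up test with slope $a/m_0$.

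\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
Smaller null $p$-value & Larger null $p$-value & Probability & $Q$, $\TS(a)$ & $Q$, oracle\\
\midrule
any & $\le 3a/2$ & $1/4$ & $2/3$ & $2/3$\\
$\le 2a/3$ & $>3a/2$ & $2/9$ & $2/3$ & $1/2$\\
in $(2a/3,a]$ & $>3a/2$ & $1/9$ & $1/2$ & $1/2$\\
$>a$ & $>3a/2$ & $5/12$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{Outcomes of the three-arm trial given a low control, an event of probability $3a$.}
\label{tab:three}
\end{table}

The oracle has FDR equal to $a$. In the second row, however, one false rejection in the first stage halves the estimate of $m_0$, and this causes a second false rejection. The FDR of $\TS(a)$ is
\[
3a\Big(\frac14\cdot\frac23+\frac29\cdot\frac23+\frac19\cdot\frac12\Big)=\frac{10a}{9}.
\]
For BKY at $q=0.05$, this is $10/189\approx0.0529$.

\subsection{Theoretical results}

With two true nulls, the FDR splits exactly into a marginal term and cross-arm terms.

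\begin{lemma}\label{lem:two}
Let $m\ge3$ and $am\le1$. Suppose that $I_0=\{1,2\}$, that $(p_1,p_2)$ is exchangeable with uniform marginals and distribution function $C$, and that all other $p$-values are zero. Put $s=a(m-1)/m$, $t'=a(m-1)/2$ and $t=am/2$. Then $\TS(a)$ has
\begin{equation}\label{eq:two}
\FDR=a+\Big[\frac{2}{m}C(t,t)-\frac{2}{m-1}C(t',t)\Big]
+\frac{2(m-2)}{m(m-1)}\big[C(s,2t)-C(s,t)\big].
\end{equation}
\end{lemma}

The first bracket is the conservativeness that positive dependence gives to a step-up test. The last term is the cost of estimating $m_0$. With separate controls, $C(v,v')=vv'$, so the first bracket vanishes and the last term is of order $a^2$. It is then absorbed by the margin $q-a=a^2/(1-a)$ built into BKY. With a shared control, both terms can be of larger order than this margin, and the cost can be the larger of the two.

\begin{theorem}\label{thm:normal}
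In the normal model, there are finite effects $\mu_1,\ldots,\mu_m\ge0$ for which BKY at level $q$ has $\FDR>q$ in each of the following cases.
\begin{enumerate}[label=\roman*)]
\item $\rho=1/2$, $m=8$ and $q=0.01$.
\item $0<\rho\le1/2$, $m=3$, and $q$ is sufficiently small given $\rho$.
\item $0<\rho<1$, $m$ is sufficiently large given $\rho$, and $q$ is sufficiently small given $(\rho,m)$.
\end{enumerate}
\end{theorem}

Thus BKY is not valid in the model that supplied the evidence for its robustness. The excess that our proof certifies in this model is small, and a simulation of ordinary size would not detect an excess of that magnitude.

\section{Worst-case error under positive dependence}\label{sec:worst}

Let $M(a)$ be the supremum of the FDR of $\TS(a)$ over all $m$, all $I_0$ and all distributions satisfying \ref{C1} and \ref{C2}.

\begin{theorem}\label{thm:worst}
For every $a\in(0,1/2]$,
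\[
\frac43\,a\;\le\;M(a)\;\le\;\frac{10}{7}\,a .
\]
The upper bound holds for all $a\in(0,1)$, and the lower bound is approached in the two-point model. In particular, under \ref{C1} and \ref{C2}, BKY fails to control the FDR at every level $q<1/3$ and controls it at every level $q\ge3/7$.
\end{theorem}

For the lower bound, two thirds of the arms are null and the control is low with probability just under $2a$. Given a low control, the first stage rejects about half of the hypotheses. This doubles the slope, and the second stage then rejects all of them.

The usual proof for BH charges $1/R$ to each false rejection and bounds the expected charge to each null separately. For $\TS(a)$, this leaves a factor $m_0/(m-R_1)$, which is unbounded. The factor is large only when the first stage has itself rejected many true nulls. We therefore move part of the charge onto those first-stage errors, and bound the two kinds of charge together along one monotone coupling.

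\section{Valid adaptive tests}\label{sec:valid}

By Theorem~\ref{thm:worst}, $\TS(0.7q)$ controls the FDR at level $q$ under PRDS, while no internal level in $(0.75q,1/2]$ does. Whenever its first stage rejects at least $30\%$ of the hypotheses, $\TS(0.7q)$ makes every rejection that BH makes at level $q$. For comparison, the procedure of \citet{BR2009} with levels $q/4$ and $q/2$ reaches the slope of BH only when its more stringent first stage rejects $62.5\%$ of the hypotheses.

An exact answer is available when the first stage uses a fixed cutoff $\lambda$. Let $N_\lambda=\#\{j:p_j>\lambda\}$, and let $\St(\lambda,b)$ be the step-up test with slope $b/(1+N_\lambda)$. Storey's procedure at level $q$, in the form studied by \citet{BR2009}, is $\St(\lambda,q(1-\lambda))$. This form does not restrict rejections to $p$-values below $\lambda$.

\begin{theorem}\label{thm:storey}
Let $\lambda,b>0$ with $\lambda+b\le1$. The supremum of the FDR of $\St(\lambda,b)$ over all $m$, all $I_0$ and all distributions satisfying \ref{C1} and \ref{C2} equals $\lambda+b$.
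\end{theorem}

The recommended choice $\lambda=q$ therefore has worst case $2q-q^2$. On the other hand, $\St(\lambda,q-\lambda)$ is valid at level $q$ for every $\lambda\in(0,q)$, and the constant $q-\lambda$ cannot be increased.

\section{Numerical illustration}\label{sec:numerical}

Table~\ref{tab:values} evaluates the formulas above. No simulation is involved. At $q=0.05$, the worst-case FDR of BKY exceeds the nominal level by between about $27\%$ and $36\%$. It is still well below the worst case of Storey's procedure with $\lambda=q$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
& \multicolumn{3}{c}{BKY} & Storey, $\lambda=q$\\
\cmidrule(lr){2-4}\cmidrule(l){5-5}
$q$ & Three-arm example & Lower bound & Upper bound & Worst case\\
\midrule
0.01 & 0.0110 & 0.0132 & 0.0141 & 0.0199\\
0.05 & 0.0529 & 0.0635 & 0.0680 & 0.0975\\
0.10 & 0.1010 & 0.1212 & 0.1299 & 0.1900\\
\bottomrule
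\end{tabular}
\caption{FDR in the three-arm example and worst-case FDR under PRDS, rounded to four decimal places.}
\label{tab:values}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Positive regression dependence suffices for BH but not for its two-stage version, and a shared control is enough to break the guarantee. The inflation is bounded uniformly in the number of tests, and a fixed reduction of the internal level removes it.

Two finer questions remain. We have not determined the exact worst-case constant between $4/3$ and $10/7$. Also, our counterexamples at $q=0.05$ use non-normal errors, and we do not know whether BKY can fail at that level in the normal model.

\appendix
\section{Proofs}

\subsection{Preliminaries and notation}

We use the following form of Strassen's theorem \citep{Strassen1965,KKO1977}. If $\nu_1,\ldots,\nu_L$ are probability measures on $[0,1]^m$ and $\nu_l(D)$ is nondecreasing in $l$ for every increasing Borel set $D$, then there are random vectors $p^1\le\cdots\le p^L$ on one probability space with $p^l\sim\nu_l$.

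\begin{lemma}\label{lem:coupling}
Assume \ref{C1} and \ref{C2}. Fix $i\in I_0$ and a finite set $\mathcal U\subset[0,1]$ containing $0$ and $1$. There are weights $\pi_1,\ldots,\pi_L>0$ and random vectors $p^1\le\cdots\le p^L$, with all $p^l_i>0$, that have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $E[h(p)]=E\big[\sum_l\pi_l\,h(p^l)\big]$ for every measurable $h\ge0$.
\item For every nonincreasing $\tau:[0,1]^m\to\mathcal U$, the set $A_\tau=\{l:p^l_i\le\tau(p^l)\}$ is an initial segment of $\{1,\ldots,L\}$. Writing $\pi(A)=\sum_{l\in A}\pi_l$, we have
\[
\pi(A_\tau)\le\tau(p^l)\qquad\text{for every }l\in A_\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{C1}, $p_i>0$ almost surely. The points of $\mathcal U$ cut $(0,1]$ into intervals that are open on the left and closed on the right. List in increasing order those that contain $p_i$ with positive probability, as $J_1,\ldots,J_L$. Let $u_l$ be the right endpoint of $J_l$, let $\pi_l=P(p_i\in J_l)$, and let $\nu_l$ be the law of $p$ given $p_i\in J_l$. By \ref{C2}, Strassen's theorem applies to $\nu_1,\ldots,\nu_L$. It gives ordered vectors that satisfy (a), and we may assume that $p_i^l\in J_l$ always.

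As $l$ grows, $p^l_i$ increases and $\tau(p^l)$ does not, so $A_\tau$ is an initial segment. Suppose it is nonempty, with last element $n$. Since $\tau(p^n)\in\mathcal U$ and $\tau(p^n)\ge p^n_i\in J_n$, we have $\tau(p^n)\ge u_n$. For $l\le n$, condition \ref{C1} now gives
\[
\pi(A_\tau)=P(p_i\le u_n)\le u_n\le\tau(p^n)\le\tau(p^l).\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:inflation}}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $p_-\le p_+$ be the two null $p$-values. Note that $s\le t'<t$ and $a<t$. We always have $R_1\ge m-2$, so either $R_1=m$ or the second slope is at least $a/2$. Hence both nulls are rejected when $p_+\le t$.

Suppose that $p_+>t$, so that $R_1<m$. If $p_-\le s$, then $R_1=m-1$ and the second slope is $a$. The smaller null is rejected, and the larger is rejected exactly when $p_+\le2t$. If $p_->s$, then $R_1=m-2$ and the second slope is $a/2$. The larger null is not rejected, and the smaller is rejected exactly when $p_-\le t'$. Therefore
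\[
Q=\frac2m\,1(p_+\le t)+\frac{1(p_-\le t',\,p_+>t)}{m-1}
+\Big(\frac2m-\frac1{m-1}\Big)1(p_-\le s,\ t<p_+\le2t).
\]
The three events have probabilities $C(t,t)$, $2\{t'-C(t',t)\}$ and $2\{C(s,2t)-C(s,t)\}$. Since $2t'/(m-1)=a$, taking expectations gives \eqref{eq:two}.
\end{proof}

The next lemma is a standard property of the bivariate normal tail \citep[see][]{LT1996}. We include a proof for completeness.

\begin{lemma}\label{lem:tail}
Let $C$ be the joint distribution function of two null $p$-values in the normal model, and put $\beta=1/(1+\rho)$. As $t\downarrow0$, for fixed $x,y>0$,
\[
\frac{C(xt,yt)}{C(t,t)}\to(xy)^\beta
\qquad\text{and}\qquad
\frac{C(t,t)}{t^2}\to\infty .
\]
\end{lemma}

\begin{proof}
Put $z=z_t$. Mills' ratio gives $z(z_{xt}-z)\to-\log x$. The bivariate normal density $\phi_\rho$ satisfies
\[
\frac{\phi_\rho(z+\xi/z,\,z+\eta/z)}{\phi_\rho(z,z)}
=\exp\Big\{-\beta(\xi+\eta)-\frac{\xi^2-2\rho\xi\eta+\eta^2}{2(1-\rho^2)z^2}\Big\}.
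\]
The right-hand side is at most $e^{-\beta(\xi+\eta)}$ and converges to it. Integrate over $\xi>z(z_{xt}-z)$ and $\eta>z(z_{yt}-z)$. By dominated convergence,
\[
C(xt,yt)\sim\phi_\rho(z,z)\,z^{-2}\beta^{-2}(xy)^\beta ,
\]
which proves the first limit. The second holds because $\phi_\rho(z,z)$ is a constant multiple of $e^{-\beta z^2}$, whereas $t^2\sim z^{-2}e^{-z^2}/(2\pi)$ and $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Take $\mu_1=\mu_2=0$ and let all other effects tend to infinity. With probability tending to one, their $p$-values are at most $a/m$, which is the smallest critical value used in either stage. The procedure then acts as it would if those $p$-values were zero. Its FDR therefore converges to \eqref{eq:two}, and it suffices to show that \eqref{eq:two} is strictly greater than $q$.

\emph{Case i).} Here $a=1/101$, $q=1.01a$, $s=7a/8$, $t'=7a/2$ and $t=4a$. Define
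\[
k(v'\mid v)=P(p_2\le v'\mid p_1=v)=\Pb\big\{(2z_{v'}-z_v)/\sqrt3\big\}.
\]
This function decreases in $v$, while $k(v\mid v)=\Pb(z_v/\sqrt3)$ increases in $v$. Put $d_j=k(ja\mid ja)$ and $e_j=k(s\mid ja)$. Monotonicity gives
\begin{align*}
C(t,t)&=2\int_0^{4a}k(v\mid v)\,dv\le2a(d_1+d_2+d_3+d_4),\\
C(t,t)-C(t',t)&=\int_{7a/2}^{4a}k(t\mid v)\,dv\ge ad_4/2,\\
C(s,2t)-C(s,t)&=\int_{4a}^{8a}k(s\mid v)\,dv\ge a(e_5+e_6+e_7+e_8).
\end{align*}
The first bracket in \eqref{eq:two} equals $-\frac1{28}C(t,t)+\frac27\{C(t,t)-C(t',t)\}$, and the coefficient of the second bracket is $3/14$. Hence \eqref{eq:two} is at least
\begin{equation}\label{eq:eight}
a+\frac a{14}\big\{3(e_5+e_6+e_7+e_8)-(d_1+d_2+d_3-d_4)\big\}.
\end{equation}
A normal table shows that $z_s\le2.38$ and $z_{4a}\le1.76$, and that $z_a,z_{2a},\ldots,z_{8a}$ are at least
\[
2.33,\quad 2.05,\quad 1.88,\quad 1.75,\quad 1.64,\quad 1.55,\quad 1.48,\quad 1.41,
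\]
respectively. It follows that
\begin{align*}
d_1&\le\Pb(1.34)<0.091, & e_5&\ge\Pb(1.81)>0.035,\\
d_2&\le\Pb(1.18)<0.120, & e_6&\ge\Pb(1.86)>0.031,\\
d_3&\le\Pb(1.08)<0.141, & e_7&\ge\Pb(1.90)>0.028,\\
d_4&\ge\Pb(1.02)>0.153, & e_8&\ge\Pb(1.94)>0.026.
\end{align*}
Thus \eqref{eq:eight} exceeds $a\{1+(0.360-0.199)/14\}=1.0115a$, which is greater than $q$.

\emph{Cases ii) and iii).} Fix $m$ and let $q\downarrow0$. We have $t'/t=(m-1)/m$ and $s/t=2(m-1)/m^2$. By Lemma~\ref{lem:tail}, expression \eqref{eq:two} equals $a+\frac2m C(t,t)\{D_m+o(1)\}$, where
\[
D_m=1-\Big(\frac m{m-1}\Big)^{1-\beta}
+\frac{m-2}{m-1}\Big\{\frac{2(m-1)}{m^2}\Big\}^{\beta}(2^\beta-1).
\]
The same lemma shows that $q-a=O(t^2)=o\{C(t,t)\}$. So it is enough to prove that $D_m>0$.

As $m\to\infty$, the first two terms of $D_m$ sum to $O(1/m)$, and the last is asymptotic to $(2/m)^\beta(2^\beta-1)$. Since $\beta<1$, this proves iii).

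For ii), we have $2/3\le\beta<1$ and
\[
D_3=1-(3/2)^{1-\beta}+\tfrac12\big\{(8/9)^\beta-(4/9)^\beta\big\}.
\]
The derivative of the expression in braces is at least $\frac49\log\frac94-\log\frac98>0$, so $D_3$ increases in $\beta$. At $\beta=2/3$, we have $(3/2)^{1/3}<1.15$ and the expression in braces exceeds $0.34$. Hence $D_3>0.02$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}

\paragraph{Lower bound.}
Fix $u\in(a,2a)$ and take the two-point model with $m=6n$ and $m_0=4n$. Given a low control, the number of $p$-values that are at most $a/2$ is $2n$ plus a binomial variable with $4n$ trials and success probability $a/(2u)>1/4$. With probability tending to one as $n\to\infty$, this number is at least $3n$, and then $R_1\ge m/2$. In that case either $R_1=m$, or the largest second-stage critical value is $am/(m-R_1)\ge2a>u$. Either way, every hypothesis is rejected and $Q=2/3$. Hence $M(a)\ge2u/3$. Letting $u\uparrow2a$ gives $M(a)\ge4a/3$.

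\paragraph{Upper bound.}
The two stages reject the hypotheses whose $p$-values are at most
\[
t_1=\frac{aR_1}{m}\qquad\text{and}\qquad t_2=\min\Big\{1,\frac{aR}{m-R_1}\Big\},
\]
respectively, where $t_2=1$ if $R_1=m$. Both thresholds take finitely many values, and $t_1\le t_2$. Let
\[
X=\frac{\#\{i\in I_0:p_i\le t_1\}}{m_0},\qquad w=\frac{m_0}{\max(R,1)} .
\]
As functions of $p$, the quantities $R_1$, $R$, $t_1$, $t_2$ and $X$ are nonincreasing, and $w$ is nondecreasing. Define $f(x)=1/\{4(1-x)\}$ for $0\le x\le1/2$ and $f(x)=x$ for $1/2\le x\le1$.

\begin{lemma}\label{lem:path}
For every $p\in[0,1]^m$,
\[
Q\le w,\qquad w\,t_2\,(1-X)\le a,\qquad Q\,t_1\le a\,f(X).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $V\le m_0$. The second is trivial if $X=1$. Otherwise it follows from $m-R_1\ge m_0(1-X)>0$.

For the third, let $S=R_1-m_0X$ be the number of false nulls rejected in the first stage, and put $y=m_0/(m_0+S)$. These hypotheses are rejected again in the second stage, so $Q\le y$. Since $m\ge m_0+S$,
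\[
t_1\le a\,\frac{S+m_0X}{m_0+S}=a\{1-y(1-X)\}.
\]
The maximum of $y\{1-y(1-X)\}$ over $y\in[0,1]$ is $f(X)$.
\end{proof}

We will move a fraction $\theta(X)$ of the false discovery proportion onto the first-stage errors, where $\theta(x)=\min(1,3x/2)$. Put $g(x)=\{1-\theta(x)\}/(1-x)$ for $x<1$ and $g(1)=0$. Then $0\le g\le1$, and Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:tailcharge}
\{1-\theta(X)\}\,w\,t_2\le a\,g(X).
\end{equation}

\begin{lemma}\label{lem:calc}
For $0\le y\le x\le1$ with $x>0$,
\[
\Psi(x,y):=f(x)\Big\{\frac{\theta(x)}x-\theta(x)+\theta(y)\Big\}+g(y)\le\frac{10}7 .
\]
\end{lemma}

\begin{proof}
If $y\ge2/3$, then $\Psi=1$. Assume that $y<2/3$, so that $g(y)=1-y/\{2(1-y)\}$. The first term of $\Psi$ equals
\[
\frac38+\frac{3y}{8(1-x)},\qquad \frac32x(1-x+y),\qquad 1-x\Big(1-\frac{3y}2\Big)
\]
for $x\le1/2$, for $1/2\le x\le2/3$, and for $x\ge2/3$, respectively. The first expression is nondecreasing in $x$, the last is decreasing, and the three agree at the junctions. It therefore suffices to bound the middle expression plus $g(y)$ for $x\in[1/2,2/3]$ and $y\in[0,2/3)$.

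Put $\gamma=\sqrt{3x}$, so that $\gamma>1.2$. By the inequality of arithmetic and geometric means,
\[
\frac{\gamma^2y}2-\frac{y}{2(1-y)}
=\frac{\gamma^2+1}2-\frac12\Big\{\gamma^2(1-y)+\frac1{1-y}\Big\}
\le\frac{\gamma^2+1}2-\gamma .
\]
Since $\frac32x(1-x)=\gamma^2/2-\gamma^4/6$, the quantity to be bounded is at most
\[
H(\gamma)=\frac32+\gamma^2-\frac{\gamma^4}6-\gamma .
\]
The function $H$ is concave on $[1,\infty)$, with $H(1.4)<1.42$ and $-0.03<H'(1.4)<0$. Its tangent at $1.4$ shows that $H(\gamma)<1.426<10/7$ for all $\gamma\ge1.2$.
\end{proof}

For $i\in I_0$, define the charge
\[
\xi_i=\frac{\theta(X)\,Q}{X}\,1(p_i\le t_1)+\{1-\theta(X)\}\,w\,1(p_i\le t_2),
\]
where the first term is zero if $X=0$. Exactly $m_0X$ nulls have $p_i\le t_1$, exactly $V$ have $p_i\le t_2$, and $\theta(0)=0$. Hence
\[
\frac1{m_0}\sum_{i\in I_0}\xi_i=\theta(X)Q+\{1-\theta(X)\}Q=Q .
\]
It remains to show that $E[\xi_i]\le10a/7$ for each $i\in I_0$.

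Apply Lemma~\ref{lem:coupling} with $\mathcal U$ containing all possible values of $t_1$ and $t_2$, and fix a realization of $p^1\le\cdots\le p^L$. By part (a), it suffices to bound
\[
\Sigma=\sum_l\pi_l\,\xi_i(p^l)
\]
by $10a/7$. Put $A=A_{t_1}$ and $B=A_{t_2}\setminus A_{t_1}$. Every element of $A$ precedes every element of $B$, and the summands vanish outside $A\cup B$.

If $A$ is nonempty, choose an index in $A$ that maximizes $\xi_i(p^l)$, and write $\xi,X,Q,w,t_1,t_2$ for the values at that index. If $B$ is nonempty, choose a maximizing index in $B$, and write $\xi',X',w',t_2'$ for the values there. With $\theta=\theta(X)$ and $\theta'=\theta(X')$, we have $X>0$ and
\[
\xi=\frac{\theta Q}X+(1-\theta)w,\qquad \xi'=(1-\theta')w' .
\]
Part (b) of Lemma~\ref{lem:coupling} gives $\pi(A)\le t_1$ and $\pi(A\cup B)\le t_2'$. If both sets are empty, then $\Sigma=0$. There are three other cases.

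If only $A$ is empty, then \eqref{eq:tailcharge} gives $\Sigma\le t_2'\xi'\le a\,g(X')\le a$.

If only $B$ is empty, then Lemma~\ref{lem:path}, \eqref{eq:tailcharge} and $t_1\le t_2$ give
\[
\Sigma\le t_1\xi\le a\Big\{f(X)\frac{\theta}{X}+g(X)\Big\}=a\,\Psi(X,X).
\]

If neither set is empty, then the ordering of the coupling gives $X'\le X$, $\theta'\le\theta$ and $w'\ge w\ge Q$. Therefore
\[
\xi-\xi'\le\frac{\theta Q}X-(\theta-\theta')w\le Q\Big(\frac\theta X-\theta+\theta'\Big),
\]
and the right-hand side is nonnegative. Using Lemma~\ref{lem:path} and \eqref{eq:tailcharge} once more,
\[
\Sigma\le\pi(A)(\xi-\xi')+\pi(A\cup B)\,\xi'
\le t_1Q\Big(\frac\theta X-\theta+\theta'\Big)+t_2'\xi'
\le a\,\Psi(X,X').
\]

In every case, Lemma~\ref{lem:calc} gives $\Sigma\le10a/7$. This proves the upper bound. The statements about BKY follow on substituting $a=q/(1+q)$. \qed

\subsection{Proof of Theorem~\ref{thm:storey}}

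The procedure rejects the hypotheses whose $p$-values are at most $\tau=\min\{1,bR/(1+N_\lambda)\}$. This threshold is nonincreasing in $p$ and takes finitely many values. For $i\in I_0$, with the convention $0/0=0$, Lemma~\ref{lem:coupling} gives
\[
E\Big[\frac{1(p_i\le\tau)}{\tau}\Big]=E\Big[\sum_{l\in A_\tau}\frac{\pi_l}{\tau(p^l)}\Big]\le1 .
\]
This is the dependency control inequality of \citet{BR2008}.

Let $X$ now be the fraction of true nulls with $p_i\le\lambda$. Since $1+N_\lambda\ge m_0(1-X)$, we have $(1-X)/R\le b/(m_0\tau)$ whenever $R>0$. Consequently,
\[
Q=Q(1-X)+QX\le\frac b{m_0}\sum_{i\in I_0}\frac{1(p_i\le\tau)}\tau+X .
\]
By \ref{C1}, $E[X]\le\lambda$. Hence $\FDR\le b+\lambda$.

For the reverse inequality, fix $u\in(\lambda,\lambda+b)$ and take the two-point model with all arms null. Given a low control, $N_\lambda/m\to1-\lambda/u$ in probability as $m\to\infty$. The largest critical value $bm/(1+N_\lambda)$ then converges to $bu/(u-\lambda)$, which exceeds $u$. So, given a low control, every hypothesis is rejected with probability tending to one, and $\liminf_m\FDR\ge u$. Letting $u\uparrow\lambda+b$ completes the proof. \qed

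\end{document}
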